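# Better-Than-2 Approximations for Two-Level Survivable Network Design with Parallel Edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider survivable network design where every edge may be bought any number of times. For requirements in $\{0,2\}$ we give a $5/3$-approximation, and for connectivity types in $\{0,1,2\}$ a $1.94$-approximation. For requirements in $\{0,1,k\}$ we obtain a factor below $2$ whenever $k\ge 4$, and also for $k\in\{2,3\}$ if the pairs of requirement $k$ form a single group. To our knowledge, the best previous guarantee for each of these problems was Jain's factor $2$. The case of arbitrary requirements remains open.

## 1 Introduction

The Survivable Network Design Problem (SNDP) asks for a cheapest network in which prescribed pairs of vertices are joined by prescribed numbers of edge-disjoint paths. We study the version with parallel edges. An instance consists of a connected graph $G=(V,E)$, costs $c\colon E\to\mathbb{R}_{\ge0}$, and a requirement $r(u,v)\in\mathbb{Z}_{\ge0}$ for every pair of vertices. The task is to find a cheapest multiset $H$ of edges containing $r(u,v)$ edge-disjoint $u$-$v$ paths for all $u,v$. Every copy of an edge is paid for.

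Jain's iterative rounding algorithm [Jai01] is a $2$-approximation for SNDP. Better factors are known for two basic tasks. One is to connect given pairs once. This is Steiner Forest, for which Ahmadi et al. [AGH+25] broke the factor $2$ and Gupta and Traub [GT26] reached $1.994$. The other is to make a given tree $2$-edge-connected. This is the Weighted Tree Augmentation Problem (WTAP), for which Traub and Zenklusen [TZ21] broke the factor $2$.

Solving the two tasks one after the other does not beat $2$, because each may cost as much as the whole optimum. We show how to avoid this loss in several classes of instances.

### 1.1 Our results

We call $\{u,v\}$ a *$j$-pair* if $r(u,v)=j$. A *$k$-group* is the vertex set of a nontrivial connected component of the graph formed by the $k$-pairs. Our first result concerns a single positive requirement and any number of groups.

**Theorem 1.** *Let all requirements be in $\{0,k\}$ with $k\ge2$. We can compute in polynomial time a solution whose cost is at most $5/3$ times the value of the cut LP if $k$ is even, and at most $5/3+1/(3k)$ times this value if $k$ is odd.*

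In contrast, the cut LP has integrality gap $2$ for $k=1$. Our main result adds arbitrary $1$-pairs, so that Steiner Forest becomes a special case.

**Theorem 2.** *There is a constant $\delta>0$ such that SNDP with parallel edges and requirements in $\{0,1,k\}$ has a $(2-\delta)$-approximation algorithm in each of the following cases:*

1. *$k\ge4$, where the factor is $1.9998$;*
2. *$k=2$ and the number of $2$-groups is bounded by a constant, where the factor is $1.9999$;*
3. *$k=3$ and there is a single $3$-group.*

In the classical model of *connectivity types*, each vertex $v$ has a type $r_v$, and $r(u,v)=\min\{r_u,r_v\}$. Theorem 2 covers types in $\{0,1,k\}$ for every $k\ge2$. For $k=2$ we get a much better factor.

**Theorem 3.** *There is a $1.94$-approximation algorithm for SNDP with parallel edges and connectivity types in $\{0,1,2\}$.*

The analysis splits an optimal solution into its bridges and the remaining edges, which we call the *core*. If the core is cheap, a good Steiner forest already gives a factor below $2$. If it is expensive, we use that half of the core suffices, fractionally, for the $1$-pairs and for half of the larger requirement. We then supply the rest of the larger requirement at a rate below $2$.

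These results fall short of a better-than-$2$ approximation for general SNDP. We do not handle edge capacities or two distinct requirements larger than $1$. We also do not handle $1$-pairs together with an unbounded number of $2$-groups, or with several $3$-groups.

### 1.2 Further related work

For a single group and no $1$-pairs, alternating trees and $T$-joins gives the factor $3/2$ for even $k$ [FJ82, GB93]. Hershkowitz, Klein, and Zenklusen [HKZ24] obtained $1+O(1/k)$ in this case. Goemans and Bertsimas [GB93] studied connectivity types.

For several groups, the closely related metric Steiner Multicycle problem has a $3$-approximation [FLM23]. For $k=2$ the solution in Theorem 1 has only even degrees. Shortcutting it gives a $5/3$-approximation for that problem, provided a doubled edge counts as a cycle.

The best published factor for WTAP is $1.49$ [CDKS26]. Without parallel edges, Hommelsheim and Kollenberg [HK26] beat $2$ for the $2$-edge-connected spanning subgraph problem when the ratio between edge costs is bounded.

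Our proofs combine known techniques. The fractional $T$-join in Section 4 is adapted from the analysis of path TSP by An, Kleinberg, and Shmoys [AKS15]. The coloring in Section 5 is due to Iglesias and Ravi [IR18]. Balancing algorithms against the cost of one part of an optimal solution also appears in work on flexible connectivity [AHM22].

### 1.3 Organization of the paper

Section 2 collects notation and the known results that we use. Section 3 states two lemmas on adding a second unit of connectivity, describes our algorithms, and proves Theorems 2 and 3. Section 4 proves the first lemma and Theorem 1. Section 5 proves the second lemma.

## 2 Preliminaries

Edges of cost $0$ can be bought as often as needed, so we contract them and assume $c>0$. We write $H\uplus H'$ for the sum of two multisets, $\chi^H$ for the multiplicity vector of $H$, and $\delta_H(S)$ for the multiset of edges of $H$ with exactly one end in $S$. A set $S$ *separates* a pair if it contains exactly one of its vertices.

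By Menger's theorem, $H$ is a solution if and only if $\chi^H$ is feasible for the *cut LP*

$$\mathrm{LP}(r)=\min\{c(x)\colon x\in\mathbb{R}^E_{\ge0},\ x(\delta(S))\ge r(u,v)\text{ whenever }S\text{ separates }\{u,v\}\}.$$

In particular, the sum of solutions for $r$ and $r'$ is a solution for $r+r'$. For $0<a\le u$, define

$$g(a,u)=a\Bigl(1+\ln\frac ua\Bigr)=\int_0^u\min\Bigl\{1,\frac at\Bigr\}\,dt.$$

This function is nondecreasing in both arguments.

We use the following results. All algorithms in them run in polynomial time, for any fixed $\varepsilon>0$.

**(K1)** [Jai01] For any $r$, one can compute a solution of cost at most $2\,\mathrm{LP}(r)$.

**(K2)** [EJ73] Let $T\subseteq V$ have even size, and let $y\ge0$ satisfy $y(\delta(S))\ge1$ whenever $|S\cap T|$ is odd. Then a cheapest $T$-join costs at most $c(y)$, and it can be computed. A $T$-join is an edge set whose odd-degree vertices are exactly $T$.

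**(K3)** [GT26] Steiner Forest has a $1.994$-approximation algorithm.

**(K4)** [Zel96, BD97] One can compute a Steiner tree of cost at most $g(a,u)+\varepsilon u$ for all $a\le u$ with the following properties: $a$ is at least the optimum, and $u$ is at least the cost of a minimum spanning tree in the metric closure on the terminals. That spanning tree costs at most twice the value of the cut LP [GB93].

**(K5)** [KKO22, KKO23] There is a constant $\varepsilon_0\in(0,1/2)$ such that, for metric TSP, one can compute a tour of cost at most $3/2-\varepsilon_0$ times the value of the subtour LP. For the metric closure on $R\subseteq V$, this value equals $\mathrm{LP}(r)$, where $r$ is $2$ on pairs in $R$ and $0$ elsewhere [GB93].

**(K6)** [Mad78] In a multigraph with only even degrees, any vertex $s$ can be split off completely without decreasing the edge-connectivity between any two other vertices. This means pairing up the edges at $s$ and replacing each pair $us,sv$ by an edge $uv$.

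A WTAP instance consists of a tree and a set of *links* with positive weights $w$. A link *covers* the tree edges on the path between its ends, and the task is to cover all tree edges at minimum weight. A *fractional cover* assigns nonnegative values to links so that the links covering each tree edge have total value at least $1$.

**(K7)** [TZ21] One can compute a WTAP solution of weight at most $g(a,u)+\varepsilon u$ for all $a\le u$ with the following properties: $a$ is at least the optimum, and $u$ is at least twice the weight of some fractional cover.

This is the form in which the analysis in [TZ21, Section 3] bounds the relative greedy algorithm. The algorithm starts from a cheapest solution $U$ consisting of up-links. The LP for up-links is integral, and every link splits into at most two up-links, so $w(U)\le u$. The analysis then bounds the weight of the output by $\varepsilon w(U)+\int_0^{w(U)}\min\{1,a/t\}\,dt$.

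## 3 Two-stage algorithms

We start with two ways to add a second unit of connectivity to a forest. The first allows many groups, but its cost depends on the cost of the forest.

**Lemma 4 (parity lemma).** *Let $D$ be a set of pairs and let $F$ be a forest connecting every pair in $D$. We can compute in polynomial time an edge set $Q$ such that $F\uplus Q$ contains two edge-disjoint paths for every pair in $D$, and*

$$c(Q)\le\tfrac13\bigl(c(x)+c(F)\bigr)$$

*for every $x\ge0$ with $x(\delta(S))\ge2$ for all sets $S$ separating a pair in $D$.*

The second handles one group, at a cost that does not depend on the forest. Let

$$\gamma=g(4/5,1)=\tfrac45\bigl(1+\ln\tfrac54\bigr)<0.97852.$$

**Lemma 5 (augmentation lemma).** *Fix $\varepsilon>0$. Let $F$ be a forest connecting all vertices of a set $R$. We can compute in polynomial time a multiset $Q$ such that $F\uplus Q$ contains two edge-disjoint paths between any two vertices of $R$, and*

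$$c(Q)\le(\gamma+\varepsilon)\,c(K)$$

*for every multiset $K$ that contains two edge-disjoint paths between any two vertices of $R$.*

Neither $x$ nor $K$ is part of the input. Lemmas 4 and 5 and Theorem 1 are proved in Sections 4 and 5, independently of this section.

For the rest of the section, all requirements are in $\{0,1,k\}$ with $k\ge2$. Fix an optimal solution $Z$ and scale the costs so that $c(Z)=1$. Let $B$ be the set of bridges of $Z$, let $K=Z\setminus B$ be its core, and put $\beta=c(K)$.

**Lemma 6.** *Let $\rho\in[1/2,1]$ and $x^\rho=\chi^B+\rho\chi^K$, so that $c(x^\rho)=1-\beta+\rho\beta$.*

1. *If $S$ separates two vertices that are connected in $Z$, then $x^\rho(\delta(S))\ge1$.*
2. *If $S$ separates a $k$-pair, then $|\delta_K(S)|\ge k$, and hence $x^\rho(\delta(S))\ge\rho k$.*

*Proof.* For (1), some edge of $Z$ crosses $S$. If it is a bridge, we are done. Otherwise it lies on a cycle of $Z$, possibly formed by two parallel copies. This cycle is contained in $K$ and crosses $S$ at least twice, so $x^\rho(\delta(S))\ge2\rho\ge1$.

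For (2), consider $k$ edge-disjoint simple paths in $Z$ between the vertices of the pair. A bridge on one of them would separate these vertices, which is impossible because $k\ge2$. So all $k$ paths lie in $K$. ∎

The following algorithm is good when $\beta$ is small.

> **Algorithm 1.**
> 1. Use (K3) to compute a forest connecting all pairs with positive requirement.
> 2. Use (K1) to compute a solution for requirement $k-1$ on the $k$-pairs and $0$ elsewhere.
> 3. Return the sum of the two.

The output is feasible. The forest costs at most $1.994$. By Lemma 6, the vector $\frac{k-1}{k}\chi^K$ is feasible for the LP of step 2. Hence Algorithm 1 has cost at most

$$1.994+\frac{2(k-1)}{k}\,\beta. \tag{1}$$

The next algorithm is good when $\beta$ is not small.

> **Algorithm 2.**
>
> *If $k\ge4$:* Let $b=2\lfloor k/4\rfloor$. Use (K1) for requirement $1$ on the $1$-pairs and $k-b$ on the $k$-pairs. Add the solution of Theorem 1 for requirement $b$ on the $k$-pairs.
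>
> *If $k=3$ and $R$ is the only $3$-group:* Use (K1) for requirement $1$ on all pairs with positive requirement. Add a tour through $R$ computed by (K5), with each tour edge replaced by a shortest path. If $|R|=2$, add two copies of a shortest path instead.
>
> *If $k=2$:* For each partition of the set of $2$-groups, do the following, and return the cheapest result.
> 1. Let $R_1,\dots,R_q$ be the unions of the groups in the parts.
> 2. Use (K1) to compute a forest $F$ that connects all $1$-pairs and each set $R_i$.
> 3. For each $i$, apply Lemma 5 to $F$ and $R_i$ to obtain $Q_i$. The result is $F\uplus Q_1\uplus\dots\uplus Q_q$.

In each case the output is feasible. For $k=2$, the running time is polynomial when the number of groups is bounded by a constant.

**Lemma 7.** *The output of Algorithm 2 costs at most $2-\kappa\beta$, where $\kappa=2/21$ for $k\ge4$, $\kappa=2\varepsilon_0/3$ for $k=3$, and $\kappa=0.021$ for $k=2$.*

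*Proof.* First let $k\ge4$. Then $b$ is even and $2/7\le b/k\le1/2$. Put $\rho=1-b/k$. By Lemma 6, $x^\rho$ is feasible for the LP of the first stage. That stage therefore costs at most $2c(x^\rho)=2-2(b/k)\beta$.

The vector $(b/k)\chi^K$ is feasible for the LP of the second stage. By Theorem 1, that stage costs at most $\frac53(b/k)\beta$. The total is at most

$$2-\frac{b}{3k}\,\beta\ \le\ 2-\frac{2}{21}\,\beta.$$

Now let $k=3$. The first stage costs at most $2c(x^{1/2})=2-\beta$. Every set separating two vertices of $R$ separates some $3$-pair. Thus $\frac23\chi^K$ is feasible for requirement $2$ on $R$. By (K5), the second stage costs at most $(\frac32-\varepsilon_0)\cdot\frac23\beta=\beta-\frac23\varepsilon_0\beta$. If $|R|=2$, two copies of a shortest path cost at most $\frac23\beta$, which satisfies the same bound.

Finally, let $k=2$. By Lemma 6(2), each $2$-group lies in one connected component of $K$. Consider the partition in which two groups are in the same part exactly when they lie in the same component. Let $K_i$ be the component containing $R_i$. It is connected and has no bridge, so it is $2$-edge-connected.

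Each $R_i$ is connected in $Z$, so $x^{1/2}$ is feasible for the LP of step 2. This gives $c(F)\le2-\beta$. The components $K_i$ are disjoint, so Lemma 5 yields

$$\sum_i c(Q_i)\ \le\ (\gamma+\varepsilon)\sum_i c(K_i)\ \le\ (\gamma+\varepsilon)\beta.$$

Choosing $\varepsilon$ with $\gamma+\varepsilon\le0.979$ completes the proof. ∎

*Proof of Theorem 2.* We run both algorithms and return the cheaper solution. For a threshold $\beta_0$, we use (1) if $\beta\le\beta_0$ and Lemma 7 otherwise.

- For $k\ge4$, take $\beta_0=0.0028$. The two bounds are $1.9996$ and $2-\frac{2}{21}\cdot0.0028<1.9998$.
- For $k=2$, take $\beta_0=0.0058$. The two bounds are $1.9998$ and $2-0.021\cdot0.0058<1.9999$.
- For $k=3$, take $\beta_0=0.002$. The two bounds are $1.998$ and $2-\varepsilon_0/750$. ∎

For connectivity types, the first stage is a Steiner tree problem. We can then gain on the bridges and on the core in the same solution.

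> **Algorithm 3** (types in $\{0,1,2\}$).
> 1. Use (K4) to compute a Steiner tree $F$ for the vertices of positive type.
> 2. Let $R$ be the set of vertices of type $2$. Apply Lemma 4 to $F$ and the pairs in $R$, and apply Lemma 5 to $F$ and $R$. Let $Q$ be the cheaper output.
> 3. Return $F\uplus Q$.

*Proof of Theorem 3.* The output is feasible. The solution $Z$ connects all vertices of positive type, so an optimal Steiner tree costs at most $1$. By Lemma 6, the cut LP for the Steiner tree instance has value at most $c(x^{1/2})=1-\beta/2$. Applying (K4) with $a=1$ and $u=2-\beta$ gives

$$c(F)\le1+\ln(2-\beta)+2\varepsilon.$$

The core $K$ contains two edge-disjoint paths between any two vertices of $R$. By Lemma 5, and by Lemma 4 with $x=\chi^K$,

$$c(Q)\le\min\bigl\{(\gamma+\varepsilon)\beta,\ \tfrac13(\beta+c(F))\bigr\}.$$

The output therefore costs at most $\min\{\varphi_1(\beta),\varphi_2(\beta)\}+3\varepsilon$, where

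$$\varphi_1(\beta)=1+\ln(2-\beta)+\gamma\beta,\qquad \varphi_2(\beta)=\tfrac43\bigl(1+\ln(2-\beta)\bigr)+\tfrac13\beta.$$

On $[0,0.666]$ we have $\varphi_1'(\beta)=\gamma-1/(2-\beta)>0$. On $[0,1]$ we have $\varphi_2'(\beta)=\frac13-\frac{4}{3(2-\beta)}<0$. Moreover, $\varphi_1(0.666)<1.9399$ and $\varphi_2(0.666)<1.9396$. Thus the cost is below $1.94$ for $\varepsilon=10^{-5}$. ∎

## 4 Proving the parity lemma

The usual analysis of parity correction uses half of a fractional solution as a fractional $T$-join. This fails for several groups, because a cut of odd parity may separate no pair and then have value $0$. However, a minimal forest crosses every such cut at least three times, so it can supply the missing value.

*Proof of Lemma 4.* Let $F'\subseteq F$ consist of the edges that lie on the $F$-path of some pair in $D$. Let $T$ be the set of odd-degree vertices of $F'$, and let $Q$ be a cheapest $T$-join.

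All degrees in $F'\uplus Q$ are even, so all of its cuts have even size. A cut separating a pair in $D$ contains an edge of $F'$, and hence contains at least two edges of $F'\uplus Q$. This proves the connectivity claim.

To bound the cost, we show that

$$y=\tfrac13\bigl(x+\chi^{F'}\bigr)$$

satisfies the condition of (K2). Let $|S\cap T|$ be odd. Then $|\delta_{F'}(S)|$ is odd as well. If $|\delta_{F'}(S)|\ge3$, then $y(\delta(S))\ge1$.

Otherwise $\delta_{F'}(S)$ consists of a single edge. This edge lies on the $F'$-path of some pair in $D$. That path crosses $S$ exactly once, so $S$ separates the pair. Therefore $x(\delta(S))\ge2$ and $y(\delta(S))\ge\frac23+\frac13=1$.

By (K2), we conclude $c(Q)\le c(y)\le\frac13(c(x)+c(F))$. ∎

*Proof of Theorem 1.* Let $x^*$ be an optimal solution of the cut LP, and let $L=c(x^*)$. The vector $x^*/k$ is feasible for requirement $1$ on the $k$-pairs. Thus (K1) yields a forest $F$ connecting all $k$-pairs with $c(F)\le2L/k$.

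Apply Lemma 4 to $F$ and the $k$-pairs. With $x=2x^*/k$, it gives $c(Q)\le4L/(3k)$. So $F\uplus Q$ provides two edge-disjoint paths for every $k$-pair and costs at most $10L/(3k)$.

If $k$ is even, we return $k/2$ copies of $F\uplus Q$, at cost at most $5L/3$. If $k$ is odd, we return $(k-1)/2$ copies of $F\uplus Q$ and one more copy of $F$. The cost is then at most

$$\frac{k-1}{2}\cdot\frac{10L}{3k}+\frac{2L}{k}=\Bigl(\frac53+\frac1{3k}\Bigr)L.\qquad∎$$

## 5 Proving the augmentation lemma

We reduce to a WTAP instance that has a fractional cover of weight at most $c(K)/2$. Applying a WTAP approximation factor to the bound $c(K)$ would not suffice. Instead, we show that the integral optimum is at most $\frac45c(K)$. The relative greedy algorithm then improves on its starting solution, which has weight at most $c(K)$.

### 5.1 The tree augmentation instance

We may assume $|R|\ge2$. Let $F_R$ be the minimal subtree of $F$ containing $R$. For any two vertices $u,v\in R$, introduce a link $\{u,v\}$ whose weight $w(u,v)$ is their distance in $G$.

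Suppose a set of links covers $F_R$. Then $F_R$ together with these links is $2$-edge-connected. Replace each link by new copies of the edges of a shortest path between its ends. Every cut crossed by a link is also crossed by its path, so two edge-disjoint paths remain between any two vertices of $R$. The added edges cost exactly the weight of the links.

It therefore suffices to find a WTAP solution of weight at most $(\gamma+\varepsilon)c(K)$.

**Lemma 8.** *There is a multiset $M$ of links with $w(M)\le2c(K)$ that covers every edge of $F_R$ at least four times.*

*Proof.* In $K\uplus K$, all degrees are even and any two vertices of $R$ are $4$-edge-connected. Using (K6), split off the vertices outside $R$ one after another, deleting loops. Degrees remain even throughout.

The result is a $4$-edge-connected multigraph $M$ on $R$. By the triangle inequality, $w(M)\le2c(K)$. All leaves of $F_R$ are in $R$, so deleting any edge of $F_R$ splits $R$ into two nonempty sets. At least four links of $M$ join these sets, and each of them covers the edge. ∎

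### 5.2 From a fourfold cover to a cheap solution

The next lemma is a special case of a result of Iglesias and Ravi [IR18]. We include the short proof.

**Lemma 9.** *If a multiset $M$ of links covers every edge of a tree at least four times, then it contains a cover of weight at most $\frac25w(M)$.*

*Proof.* Root the tree. The *apex* of a link is the lowest common ancestor of its ends. The path of a link consists of at most two *halves*, each going down from the apex. We process the links in order of nondecreasing depth of their apex, and give each link two distinct colors from a set of five. A tree edge *sees* the colors of the processed links that cover it.

Consider the moment when a link $\ell$ is processed, and fix one of its halves. Suppose an earlier link covers an edge $f$ of this half. Its apex lies on the path from the root to $f$ and is no deeper than the apex of $\ell$. Hence it also covers all edges of the half above $f$. It follows that the sets of colors seen along the half can only shrink as we go down.

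If some edge of the half does not yet see all five colors, take the highest such edge and select a color that it misses. This color is missing at every edge of the half that does not see all five colors. We do this for each half of $\ell$. We give $\ell$ the selected colors, and add arbitrary further colors until it has exactly two.

Now consider any tree edge. The first link covering it gives it two colors. Each later link covering it gives it a new color, unless it already sees all five. The edge is covered at least four times, so it ends up seeing all five colors.

Thus each color class is a cover. The five classes have total weight $2w(M)$, so one of them has weight at most $\frac25w(M)$. ∎

### 5.3 Proof of the augmentation lemma

Let $M$ be the multiset from Lemma 8. Then $\frac14\chi^M$ is a fractional cover of weight at most $c(K)/2$. By Lemma 9, the WTAP optimum is at most $\frac25w(M)\le\frac45c(K)$.

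We apply (K7) with $a=\frac45c(K)$ and $u=c(K)$. The computed solution has weight at most

$$g\bigl(\tfrac45c(K),c(K)\bigr)+\varepsilon\,c(K)=(\gamma+\varepsilon)\,c(K).$$

Replacing its links by shortest paths, as in Section 5.1, gives the multiset $Q$. This proves Lemma 5. ∎

## References

- [AGH+25] A. Ahmadi, I. Gholami, M. Hajiaghayi, P. Jabbarzade, M. Mahdavi. Breaking a long-standing barrier: $2-\varepsilon$ approximation for Steiner forest. FOCS 2025.
- [AHM22] D. Adjiashvili, F. Hommelsheim, M. Mühlenthaler. Flexible graph connectivity. *Math. Program.*, 2022.
- [AKS15] H.-C. An, R. Kleinberg, D. Shmoys. Improving Christofides' algorithm for the $s$-$t$ path TSP. *J. ACM*, 2015.
- [BD97] A. Borchers, D.-Z. Du. The $k$-Steiner ratio in graphs. *SIAM J. Comput.*, 1997.
- [CDKS26] V. Cohen-Addad, M. Drygala, N. Klein, O. Svensson. A strong linear programming relaxation for weighted tree augmentation. arXiv:2603.29582.
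- [EJ73] J. Edmonds, E. Johnson. Matching, Euler tours and the Chinese postman. *Math. Program.*, 1973.
- [FJ82] G. Frederickson, J. JáJá. On the relationship between the biconnectivity augmentation and traveling salesman problems. *Theoret. Comput. Sci.*, 1982.
- [FLM23] C. Fernandes, C. Lintzmayer, P. Moura. Approximations for the Steiner multicycle problem. arXiv:2308.07471.
- [GB93] M. Goemans, D. Bertsimas. Survivable networks, linear programming relaxations and the parsimonious property. *Math. Program.*, 1993.
- [GT26] A. Gupta, V. Traub. Steiner forest: a simplified better-than-2 approximation. arXiv:2511.18460.
- [HK26] F. Hommelsheim, J. Kollenberg. Breaking the factor-two barrier for bounded-cost weighted two-edge-connected spanning subgraph. arXiv:2612.07810.
- [HKZ24] D. E. Hershkowitz, N. Klein, R. Zenklusen. Ghost value augmentation for $k$-edge-connectivity. STOC 2024.
- [IR18] J. Iglesias, R. Ravi. Coloring down: 3/2-approximation for special cases of the weighted tree augmentation problem. Preprint, 2018.
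- [Jai01] K. Jain. A factor 2 approximation algorithm for the generalized Steiner network problem. *Combinatorica*, 2001.
- [KKO22] A. Karlin, N. Klein, S. Oveis Gharan. A (slightly) improved bound on the integrality gap of the subtour LP for TSP. FOCS 2022.
- [KKO23] A. Karlin, N. Klein, S. Oveis Gharan. A deterministic better-than-3/2 approximation algorithm for metric TSP. IPCO 2023.
- [Mad78] W. Mader. A reduction method for edge-connectivity in graphs. *Ann. Discrete Math.*, 1978.
- [TZ21] V. Traub, R. Zenklusen. A better-than-2 approximation for weighted tree augmentation. arXiv:2104.07114.
- [Zel96] A. Zelikovsky. Better approximation bounds for the network and Euclidean Steiner tree problems. Technical report, University of Virginia, 1996.
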